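# Optimal Pinning-Controllability of Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pinning-controllability of a network is measured by the eigenratio of its pinned Laplacian. We determine the smallest eigenratio that edge weights and control gains can produce on any undirected topology with any set of pinned nodes. The optimum obeys a geometric formula, which we evaluate exactly for a class of networks that includes periodically pinned lattices, and asymptotically for locally tree-like networks. This gives sharp laws for the number of controllers needed on bounded-degree networks, lattices and random networks, together with the exact asymptotic advantage of selective over random pinning.

## I. Introduction

Many large systems are kept on a prescribed course by a few of their units. Pacemaker tissue sets the rhythm of an organ, informed individuals steer a flock, and regulated generators hold the frequency of a microgrid. Pinning control models these situations by applying feedback at a fraction $p$ of the nodes and leaving the coupling to do the rest [1,2].

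Sorrentino, di Bernardo, Garofalo and Chen [3] reduced the local stability of such schemes to one number, the eigenratio $R^{N+1}$ of an extended Laplacian. Their simulations showed that it has a minimum in the control gain, decreases with $p$, and is lower when high-degree nodes are pinned. They also noted that the network, the pinned set and the gains can all be adjusted to improve it. They did not determine how low it can be made.

In this paper we answer that question for undirected networks. We first give the optimal eigenratio for every topology and pinned set. We then compute it, and in several families we also optimize over the positions of the controllers. As $p\to0$, the optimum over all networks of maximum degree $d\ge3$ is asymptotic to

$$
\frac4p\,\frac{d^2-d-1}{d(d-2)},
$$

and a randomly pinned random regular network already reaches this value. On the square lattice the optimum is asymptotic to $\ln(1/p)/(2p)$.

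Section II recalls the model and what is known about it. Section III contains three general theorems. Section IV applies them to specific networks, and Sec. V concludes.

## II. Pinning-controllability: an overview

Let $G=(V,E)$ be an undirected graph with $N$ nodes. Let $C$ be a set of $n=pN$ pinned nodes that meets every component. The dynamics is

$$
\dot x_i=f(x_i)+\sigma\sum_j w_{ij}\,[h(x_j)-h(x_i)]+\sigma\kappa_i\,[h(s)-h(x_i)],\qquad \dot s=f(s). \tag{1}
$$

The weights $w_{ij}=w_{ji}\ge0$ vanish outside $E$, and the gains $\kappa_i\ge0$ vanish outside $C$. The feedback acts through the output function $h$, as the extended equations of [3] require. For other feedback functions see [4].

Write $M=\mathcal L+\mathrm{diag}(\kappa_i)$, where $\mathcal L$ is the weighted Laplacian. A *design* is a choice of weights and gains for which $M$ is positive definite. The index $R^{N+1}$ of [3] is

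$$
R=\mu_{\max}(M)/\mu_{\min}(M).
$$

Suppose that the Master Stability Function [5] is negative exactly on a real interval $(\alpha_1,\alpha_2)$, with $0<\alpha_1<\alpha_2<\infty$. Then some $\sigma$ makes every mode stable if and only if $R<\beta:=\alpha_2/\alpha_1$. We define

$$
R^*(G,C)=\inf_{\text{designs}}R .
$$

The network can thus be pinned from $C$, in this linear sense, exactly when $R^*<\beta$.

Much of the work since [3] concerns the smallest eigenvalue alone, at fixed weights. It includes bounds from distance layers [6], bounds from degrees and cuts [7], order-of-magnitude estimates on random graphs [8], and algorithms for selecting nodes [9]. For the eigenratio, Sorrentino [10] conjectured from simulations on rings and square lattices that controllers should be spread as evenly as possible.

The closest earlier work is that of Jafarizadeh [11]. He treated weights and gains as variables in a semidefinite program and characterized the networks that attain the best value possible over all topologies. That extremal situation is the case $D=1$ of Theorem 2 below, for which we claim no novelty. It requires every unpinned node to be adjacent to a controller. Our results cover networks in which the control must travel over any number of edges.

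As in [3], we add a virtual node $o$ joined to each $i\in C$ with weight $w_{oi}=\kappa_i$. Call the extended graph $\hat G$. Given points $X_v$ in a Euclidean space, put $X_o=0$, regard the $X_v$ with $v\in V$ as the rows of a matrix $X$, and write $\|X\|^2=\sum_v|X_v|^2$. Then

$$
\mathrm{tr}(X^TMX)=\sum_{uv\in\hat G}w_{uv}|X_u-X_v|^2 .
$$

Suppose that a scalar function $y$, with $y_o=0$, satisfies $|y_u-y_v|\le|X_u-X_v|$ on every edge of $\hat G$. Then every design obeys

$$
\mu_{\min}\|y\|^2\le y^TMy\le \mathrm{tr}(X^TMX)\le\mu_{\max}\|X\|^2 . \tag{2}
$$

Pairs of test vectors of this kind go back to work on optimal matrix scaling [12].

## III. Evaluating the optimal pinning-controllability

### A. An exact formula for every topology

We first show that (2) is the only obstruction to a small eigenratio. Draw the edges of $\hat G$ as straight segments between the points $X_v$. Let $\ell_X(v)$ be the length of the shortest path from $o$ to $v$ in this drawing.

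**Theorem 1.** *For every $G$ and $C$ an optimal design exists, and*

$$
R^*(G,C)=\max_{X\ne0}\ \frac{\sum_v\ell_X(v)^2}{\sum_v|X_v|^2}. \tag{3}
$$

*If $G$ is bipartite, it suffices to place the points on a line, with the two classes on opposite sides of the origin.*

The optimum is therefore the largest mean-square detour that the network can impose on a signal from the reference node. Dual embeddings are known for other Laplacian optimization problems [13,14], and the proof follows the same duality principle.

*Proof.* The points span at most $N$ dimensions, and the quotient is continuous and scale invariant. Hence it has a maximum $\rho_0$. Taking $y=\ell_X$ in (2) gives $R\ge\rho_0$ for every design.

Fix $t>\rho_0$, and suppose that no $w\ge0$ on $\hat G$ satisfies $I\prec M(w)\prec tI$. Then the convex cone $\{(M(w),-M(w)):w\ge0\}$ is disjoint from the open convex set $\{(A,B):A\succ I,\ B\succ-tI\}$. Separation gives symmetric matrices $(P,Q)\neq(0,0)$ with

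$$
\mathrm{tr}[(P-Q)M(w)]\le \mathrm{tr}(PA)+\mathrm{tr}(QB)
$$

for all such $w,A,B$.

The right side is bounded below, so $P,Q\succeq0$. The left side is bounded above on a cone, so it is nonpositive. Taking $w=0$ and $(A,B)\to(I,-tI)$ gives $\mathrm{tr}P\ge t\,\mathrm{tr}Q$.

Write $P=YY^T$ and $Q=XX^T$. Taking $w$ supported on a single edge shows that $|Y_u-Y_v|\le|X_u-X_v|$ on $\hat G$. Hence $|Y_v|\le\ell_X(v)$, and

$$
t\|X\|^2\le\|Y\|^2\le\rho_0\|X\|^2 .
$$

This forces $X=Y=0$, a contradiction. So a design with $I\prec M\prec tI$ exists for every $t>\rho_0$. Its weights are at most $t$, and compactness gives a design with $R=\rho_0$.

In a bipartite graph, replace $X_v$ by $\pm|X_v|$ according to the class of $v$. This preserves the denominator and shortens no edge. ∎

For example, take any tree with one pinned node. Then $R^*=\|I+2A\|^2$ in the spectral norm, where $A_{vu}=1$ if $u\neq v$ lies on the path from the pinned node to $v$, and $A_{vu}=0$ otherwise.

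### B. Solution in terms of distance shells

Let $V_k$ be the set of nodes at distance $k$ from $C$, and let $n_k=|V_k|$. For positive numbers $\nu=(\nu_0,\dots,\nu_D)$, let $T$ be the lower triangular matrix with

$$
T_{kk}=1,\qquad T_{kj}=2\sqrt{\nu_k/\nu_j}\quad(j<k).
$$

Define

$$
\rho(\nu)=\|T\|^2=\max_{z\ne0}\frac{\sum_k\nu_ky_k^2}{\sum_k\nu_kz_k^2},\qquad y_k=z_k+2\sum_{j<k}z_j . \tag{4}
$$

This quantity is unchanged when $\nu$ is rescaled.

We say that the shells are *matched* if, for every $k\ge1$, each $U\subseteq V_k$ has at least $|U|\,n_{k-1}/n_k$ neighbors in $V_{k-1}$. This is the normalized matching property. By the max-flow min-cut theorem, it holds exactly when the edges between each pair $V_{k-1},V_k$ admit *balanced weights*. These are nonnegative weights that sum to $1/n_{k-1}$ at each node of $V_{k-1}$ and to $1/n_k$ at each node of $V_k$.

**Theorem 2.**

*(a) If $\sum_k\nu_k=N$ and $n_k\le\nu_k$ for all $k<D$, then $R^*(G,C)\ge\rho(\nu)$.*

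*(b) If $V_D$ is the last shell, then $R^*(G,C)=\rho(n_0,\dots,n_D)$ if and only if the shells are matched. In that case the design (7) below is optimal.*

*Proof.* All entries of $T^TT$ are positive, so (4) has a maximizer $z>0$. Put $F_k=\sum_{j\ge k}\nu_jy_j$, with $F_{D+1}=0$. The definition of $F_k$ and stationarity in (4) give

$$
F_k-F_{k+1}=\nu_ky_k,\qquad F_k+F_{k+1}=\rho\,\nu_kz_k . \tag{5}
$$

With $y_{-1}=z_{-1}=0$, define $g_k=y_k-y_{k-1}=z_k+z_{k-1}>0$.

(a) For a node $v$, let $k=\min\{\mathrm{dist}(v,C),D\}$, and set $y_v=y_k$ and $X_v=(-1)^kz_k$. Then $|y_u-y_v|=|X_u-X_v|$ on every edge of $\hat G$. By (2), it suffices to prove $\|y\|^2\ge\rho\|X\|^2$.

Let $\phi_k=y_k^2-\rho z_k^2$, so that $\sum_k\nu_k\phi_k=0$. By (5), $\rho z_k\ge y_k$, with equality at $k=D$. Since $\rho\ge1$ and $y_k$ is increasing,

$$
\phi_k\le(1-1/\rho)\,y_k^2\le(1-1/\rho)\,y_D^2=\phi_D .
$$

Therefore

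$$
\|y\|^2-\rho\|X\|^2=\sum_{k<D}(\nu_k-n_k)(\phi_D-\phi_k)\ge0 .
$$

(b) Take $\nu_k=n_k$. For $v\in V_k$, let $w_v^-$ be its total weight to $V_{k-1}$, or its gain if $k=0$. Let $w_v^+$ be its total weight to $V_{k+1}$, which is zero if $k=D$. For any design,

$$
(My)_v=w_v^-g_k-w_v^+g_{k+1},\qquad(-1)^k(MX)_v=w_v^-g_k+w_v^+g_{k+1}. \tag{6}
$$

Suppose that the shells are matched. Give zero weight to edges inside a shell, and set

$$
\kappa_i=\frac{F_0}{n\,g_0},\qquad w_{uv}=\frac{F_k}{g_k}\,\omega_{uv}\quad(u\in V_{k-1},\ v\in V_k), \tag{7}
$$

where $\omega$ denotes balanced weights. Equations (5) and (6) give $My=y$ and $MX=\rho X$.

The off-diagonal entries of $M$ are nonpositive and $y>0$, so $\mu_{\min}=1$ by the Perron–Frobenius theorem. Conjugating $M$ by the signs $(-1)^k$ gives a nonnegative matrix with the positive eigenvector $z$. Hence $\mu_{\max}=\rho$.

Conversely, suppose that $R^*=\rho$, and scale an optimal design so that $\mu_{\min}=1$. Every inequality in (2) is then an equality, so $My=y$ and $MX=\rho X$. Solving (6) shows that $w_v^->0$ and $w_v^+$ depend only on the shell of $v$. After normalization, the weights between consecutive shells are therefore balanced. ∎

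Taking $\nu=(n,N-n)$ gives the topology-independent limit

$$
R\ge\frac{1+\sqrt{1-p}}{1-\sqrt{1-p}},
$$

so pinning always requires $p>4\beta/(1+\beta)^2$. Part (a) also covers the normalized Laplacian of [3]. In that case all norms are weighted by degree, and numbers of nodes are replaced by sums of degrees.

Two estimates will be useful. The Frobenius norm of $T$ gives

$$
\rho(\nu)\le D+1+4\sum_{j<D}\frac1{\nu_j}\sum_{k>j}\nu_k . \tag{8}
$$

Next, suppose that $n_k\le nc_k$ for $k\le r$, and write

$$
a_r=\sum_{k=0}^r\frac1{c_k},\qquad b_r=\sum_{k=0}^rc_k .
$$

If $N>nb_r$, apply part (a) with $\nu=(nc_0,\dots,nc_r,N-nb_r)$. In (4), use the trial vector $z_k=1/\nu_k$ for $k\le r$ and $z_{r+1}=0$. Keeping only the last term of the numerator gives

$$
R^*\ge4a_r\,(1/p-b_r). \tag{9}
$$

This bound is trivial if $N\le nb_r$. The sum $a_r$ is a vertex analogue of the Nash-Williams resistance bound [15].

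### C. Sparse pinning of synchronizable networks

Heterogeneous networks usually have unmatched shells. We now show that, if such a network is easy to synchronize, well-separated controllers contribute additively.

Fix $r\ge1$. Call a node $i$ *tree-like* if the edges having an endpoint at distance less than $r$ from $i$ form a tree. Root this tree at $i$. Put $\theta_v=1$ at depth $r$, and at smaller depths define

$$
\theta_v=\frac{S_v}{1+S_v},\qquad S_v=\sum_{u\text{ child of }v}\theta_u . \tag{10}
$$

The root value $\theta_i$ is the effective conductance of the tree when each node, rather than each edge, has unit resistance [15,16]. If $i$ is not tree-like, put $\theta_i=1$. Write $\Theta(C)=\sum_{i\in C}\theta_i$, where each term is computed in its own tree.

**Theorem 3.** *Let $G$ be connected, and suppose that some weighting of the uncontrolled network has eigenratio $\lambda_N/\lambda_2\le R_0$. Let $B\ne V$ be the set of nodes within distance $r$ of $C$. Let $C'\subseteq C$ be a nonempty set of tree-like nodes whose balls of radius $r$ are disjoint. Then*

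$$
\frac{4\,(N-|B|)}{\Theta(C)}\ \le\ R^*(G,C)\ \le\ R_0+\frac{N}{\Theta(C')}\left(2+\sqrt{\frac{R_0}{r+1}}\right)^2 . \tag{11}
$$

*Proof.* Since $B\neq V$, the tree of each tree-like pinned node $i$ reaches depth $r$. Send a unit flow from $i$, splitting it at each node among the children in proportion to their values of $\theta$. Let $t_v$ be the flow through $v$.

By (10), $t_v/\theta_v=t_v+t_u/\theta_u$ whenever $u$ is a child of $v$ with $\theta_u>0$. Telescoping, and then averaging over the branches that the flow follows, gives

$$
\sum_{v\in\gamma}t_v=\frac1{\theta_i}\ \text{ for each branch $\gamma$ from $i$ to depth $r$},\qquad\sum_vt_v^2=\frac1{\theta_i}. \tag{12}
$$

*Lower bound.* Give $X$ one coordinate $X^{(i)}$ for each $i\in C$. If $i$ is tree-like, set $X^{(i)}_v=(-1)^{\mathrm{depth}(v)}\theta_it_v/2$ on its tree and zero elsewhere. Otherwise, set $X^{(i)}=1/2$ at $i$ and zero elsewhere. Then $\|X\|^2=\Theta(C)/4$.

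Consider a simple path from $o$ to a node outside $B$, with first edge $oi$. The coordinate $X^{(i)}$ vanishes at both ends of the path. If $i$ is tree-like, the path follows a branch of its tree until it first reaches depth $r$. The signs alternate along this branch, so by (12) the total variation of $X^{(i)}$ along the path is at least $1$. The same is immediate if $i$ is not tree-like. Thus $\ell_X\ge1$ outside $B$, and (3) gives the lower bound.

*Upper bound.* Write $\Theta'=\Theta(C')$. Combine the flows from $C'$ with coefficients $\theta_i/\Theta'$. By (12), the resulting flow $\tau$ has $\|\tau\|^2=1/\Theta'$. Its restriction to any one depth is a probability vector. At one of the $r+1$ depths, this restriction $\pi$ satisfies

$$
\|\pi\|^2\le\frac1{(r+1)\Theta'} .
$$

Take any $X$, and write $\ell=\ell_X$. For a node $v$ in one of the trees, $\ell(v)$ is at most twice the sum of $|X_u|$ along its branch. Hence

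$$
\sum_v\pi_v\ell(v)\le2\sum_u\tau_u|X_u|\le\frac{2\|X\|}{\sqrt{\Theta'}} .
$$

Let $\bar\ell$ be the mean of $\ell$ over $V$, and let $\mathcal L_0$ be the Laplacian of the weighting in the hypothesis. Then

$$
\lambda_2\|\ell-\bar\ell\|^2\le\ell^T\mathcal L_0\ell\le\mathrm{tr}(X^T\mathcal L_0X)\le\lambda_N\|X\|^2,
$$

so $\|\ell-\bar\ell\|^2\le R_0\|X\|^2$. Consequently

$$
\bar\ell\le\sum_v\pi_v\ell(v)+\|\pi\|\,\|\ell-\bar\ell\|\le\left(2+\sqrt{\frac{R_0}{r+1}}\right)\frac{\|X\|}{\sqrt{\Theta'}} .
$$

Substituting into $\|\ell\|^2=N\bar\ell^{\,2}+\|\ell-\bar\ell\|^2$ and applying (3) completes the proof. ∎

## IV. Analytical results for model networks

### A. Networks of bounded degree

If all degrees are at most $d$, then $n_k\le nc_k$ with $c_0=1$ and $c_k=d(d-1)^{k-1}$.

**Corollary 1.** *Let $1/p=b_D$. The minimum of $R$ over all networks of maximum degree at most $d$, all placements of the controllers and all designs is exactly $\rho(c_0,\dots,c_D)$. Moreover, for $d\ge3$ and arbitrary $p\to0$, every such network satisfies*

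$$
R\ge\frac{4a(d)-o(1)}p,\qquad a(d)=\sum_{k\ge0}\frac1{c_k}=\frac{d^2-d-1}{d(d-2)} . \tag{13}
$$

*Proof.* Theorem 2(a) gives the first lower bound. By Theorem 2(b), it is attained by $n$ copies of the $d$-regular tree of depth $D$, pinned at their roots. The copies may be joined at their leaves by edges of zero weight. For (13), use (9) with $r\to\infty$ and $pb_r\to0$. ∎

As an example, take $d=3$ and the fraction $p=0.1$ used in [3], so that $\nu=(1,3,6)$. Changing the signs of the odd rows and columns turns $T$ into $T^{-1}$. The eigenvalues of $T^TT$ are therefore $\rho$, $1$ and $1/\rho$, and their sum is $47$. The optimum is $23+4\sqrt{33}\approx45.98$, compared with $19+6\sqrt{10}\approx37.97$ when the degrees are unrestricted.

### B. Lattices

Let $G$ be the periodic lattice $\mathbb Z_q^m$. Now let $c_k$ be the number of points of $\mathbb Z^m$ at lattice distance $k$ from the origin. Every placement satisfies $n_k\le nc_k$. Write $R_{\min}$ for the minimum of $R^*$ over all placements of $pN$ controllers.

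**Corollary 2.**

*(i) On a ring with $n$ dividing $N$, even spacing attains $R_{\min}$.*

*(ii) Let $m=2$, let $1/p=2D^2+2D+1$, and let $1/p$ divide $q$. Then $R_{\min}=\rho(1,4,8,\dots,4D)$. It is attained by pinning the centers of a tiling by lattice balls of radius $D$.*

*(iii) Let $p=L^{-m}$, where $L$ divides $q$ and $L\to\infty$. Then*

$$
R_{\min}\sim\begin{cases}4/(\pi p)^2,&m=1,\\[2pt] \ln(1/p)/(2p),&m=2,\\[2pt] (4/p)\sum_{k\ge0}1/c_k,&m\ge3,\end{cases}
$$

*and pinning the sublattice $L\mathbb Z^m$ attains these asymptotic values.*

*Proof.* An evenly pinned ring has matched shells. Their sizes are proportional to $(1,2,\dots,2)$ or $(1,2,\dots,2,1)$, and both sequences are log-concave. Theorem 2 gives (i).

We use the product theorem of Harper and of Hsieh and Kleitman [17]: a product of graded posets with the normalized matching property and log-concave level sizes again has both properties. Applied to $m$ rings, it shows that $C=L\mathbb Z^m$ has matched shells with log-concave sizes. Hence $R^*=\rho(n_0,\dots,n_D)$ for this pattern.

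In particular, a lattice ball pinned at its center has matched shells. The tiling in (ii) exists by [18]. Applying (7) in each tile attains the lower bound of Theorem 2(a), which proves (ii).

For (iii) with $m=1$, the matrix $T$ differs by $O(\sqrt D)$ in norm from twice the lower triangular matrix of ones. The latter matrix has norm $1/[2\sin(\pi/(4D+6))]$. Since $D\sim L/2$, we obtain $\rho\sim4L^2/\pi^2$.

For $m\ge2$, put $J=\lceil L/2\rceil-1$. The sublattice pattern has $n_j=nc_j$ for $j\le J$, so these indices contribute at most $4a_JL^m$ to (8). For $k\ge1$, $c_k$ is a polynomial in $k$ of degree $m-1$. Log-concavity therefore gives

$$
n_{k+1}/n_k\le c_J/c_{J-1}=1+O(1/L)\qquad(k\ge J).
$$

As $D\le mL/2$, the remaining terms of (8) total $O(L^2)$. Thus $R_{\min}\le4a_JL^m+O(L^2)$.

For the lower bound, take $r=\lfloor L/\ln L\rfloor$ in (9). Then $b_r=o(L^m)$ and $a_r\sim a_J$. Finally, $a_J\sim\frac14\ln L$ if $m=2$, while $a_J$ converges if $m\ge3$. ∎

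For the cubic lattice, $c_k=4k^2+2$ for $k\ge1$, which gives

$$
pR_{\min}\to3+\frac{\pi}{\sqrt2}\coth\frac{\pi}{\sqrt2}\approx5.27 .
$$

Parts (i) and (ii) prove the even-spreading conjecture of [10] at the stated densities, in the setting where weights and gains are optimized.

### C. Random and selective pinning

Let $G$ be a uniformly random simple graph with prescribed degrees in $\{3,\dots,d\}$. Suppose that the degree frequencies converge to $P(k)$, with $P(d)>0$. We use two standard facts.

First, with probability tending to one, $G$ has edge expansion bounded below by a constant [19]. By Cheeger's inequality and $\lambda_N\le2d$, we can then take $R_0$ independent of $N$.

Second, the empirical distribution of neighborhoods of any fixed radius converges in probability to that of a branching tree [20]. Its root has $k$ children with probability $P(k)$. Every other node has $k-1$ children with probability $kP(k)/\langle k\rangle$.

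On this tree, the root value $\theta^{(r)}$ of (10) decreases with $r$ to a limit $\theta>0$.

**Corollary 3.** *In probability, as $N\to\infty$ and then $p\to0$,*

$$
pR^*\to\begin{cases}4/\mathbb E[\theta]&\text{for random pinning},\\[2pt] 4/\mathbb E[\theta\mid\text{root degree }d]&\text{for pinning by decreasing degree, with random ties},\\[2pt] 4a(d)&\text{for the best placement}.\end{cases}
$$

*Proof.* Fix $r$, and take $c_k$ as in Sec. IV A. Then $|B|\le pNb_r$. For the first two strategies, the law of large numbers shows that $\Theta(C)/n$ converges to the corresponding expectation of $\theta^{(r)}$.

Form $C'$ by discarding the pinned nodes that are not tree-like or that lie within distance $2r$ of another pinned node. The expected fraction discarded is $O(pb_{2r})+o(1)$. Each discarded node removes at most $1$ from $\Theta$. Apply (11), and let $N\to\infty$, $p\to0$ and $r\to\infty$ in that order. The two bounds have the same limit.

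For the best placement, (13) gives the lower bound. A positive fraction of the nodes has the $d$-regular tree as its neighborhood of radius $r$. For small $p$, we can greedily choose $pN$ such nodes with disjoint balls. Each has $\theta_i=1/a_r$ by (12), so (11) gives the matching upper bound as $r\to\infty$. ∎

On a random $d$-regular network, all three limits equal $4a(d)$. Hence (13) is sharp. With optimal weights, a random regular network with randomly placed controllers is asymptotically as controllable as any network of the same maximum degree.

For a nondegenerate $P(k)$, the monotonicity of (10) shows that the three limits are strictly decreasing. Pinning by degree thus beats random pinning, but it is not optimal. Since $\theta\ge1/a(3)=3/5$ and $a(d)>1$, even the best placement gains less than a factor $5/3$ over a random one.

## V. Conclusions

We have determined the best pinning-controllability that an undirected topology allows. Formula (3) holds for every network and pinned set. It reduces to the norm of an explicit triangular matrix exactly when the distance shells are matched. On sparsely pinned, tree-like, synchronizable networks it is asymptotic to $4N/\sum_{i\in C}\theta_i$.

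For node dynamics with a large stability ratio $\beta$, the smallest workable pinned fraction is asymptotic to $2/(\pi\sqrt\beta)$ on rings, to $\ln\beta/(2\beta)$ on square lattices, and to $4a(d)/\beta$ on random $d$-regular networks.

The lower bounds apply to any prescribed weights, whereas attaining them requires the freedom to choose the weights. Corollary 3 assumes bounded degrees, so it does not cover the scale-free networks simulated in [3], although Theorems 1 and 2 apply to them. Directed networks need a different treatment, because a directed spanning tree can have eigenratio one [21].

## References

[1] R. O. Grigoriev, M. C. Cross and H. G. Schuster, Phys. Rev. Lett. **79**, 2795 (1997).

[2] X. F. Wang and G. Chen, Physica A **310**, 521 (2002).

[3] F. Sorrentino, M. di Bernardo, F. Garofalo and G. Chen, Phys. Rev. E **75**, 046103 (2007); arXiv:cond-mat/0701073.

[4] S. Panahi, M. Lodi, M. Storace and F. Sorrentino, arXiv:2210.06410.

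[5] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[6] S. Manaffam *et al.*, arXiv:1603.08844.

[7] H. Liu, X. Xu, J.-A. Lu, G. Chen and Z. Zeng, arXiv:1804.10818.

[8] M. Pirani and S. Sundaram, IEEE Trans. Autom. Control **61**, 509 (2016).

[9] R. Wang, X. Zhou, W. Li and Z. Zhang, arXiv:2110.12576.

[10] F. Sorrentino, Chaos **17**, 033101 (2007); arXiv:0708.1097.

[11] S. Jafarizadeh, "Undirected weighted network topologies with best possible pinning controllability," IEEE Trans. Autom. Control **69**, 6285 (2024).

[12] G. E. Forsythe and E. G. Straus, Proc. Amer. Math. Soc. **6**, 340 (1955).

[13] J. Sun, S. Boyd, L. Xiao and P. Diaconis, SIAM Rev. **48**, 681 (2006).

[14] F. Göring, C. Helmberg and S. Reiss, SIAM J. Optim. **23**, 834 (2013).

[15] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[16] J. W. Cannon, Acta Math. **173**, 155 (1994).

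[17] L. H. Harper, J. Combin. Theory A **17**, 44 (1974); W. N. Hsieh and D. J. Kleitman, Stud. Appl. Math. **52**, 285 (1973).

[18] S. W. Golomb and L. R. Welch, SIAM J. Appl. Math. **18**, 302 (1970).

[19] I. Benjamini, G. Kozma and N. Wormald, Random Struct. Algorithms **45**, 383 (2014).

[20] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024).

[21] T. Nishikawa and A. E. Motter, Phys. Rev. E **73**, 065106(R) (2006).
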